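\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\kk}{{\rm k}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\sV}{\mathscr V}
\newcommand{\sA}{\mathscr A}
\newcommand{\MNA}{{\rm M}^{\rm NA}}
\newcommand{\Fut}{{\rm Fut}}

\begin{document}

\title[K-stability of $G$-varieties of complexity 1]
{A short proof of the K-stability criterion for $G$-varieties of complexity 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of
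characteristic 0, and $X$ a $\mathbb Q$-Fano $G$-variety of complexity 1.
Yan Li and Zhenye Li characterized the equivariant K-semistability, K-polystability and
uniform K-stability of $X$ by the barycenters of a family of polytopes. We give a short
proof of their theorem. It rests on one explicit anti-canonical section and on an identity
for the Mabuchi functional of an arbitrary equivariant test configuration. The minimal
model program, coloured fans and second order counts of lattice points are not needed.
\end{abstract}
\maketitle

\section{Introduction}

K-stability, introduced by Tian \cite{Tian} and Donaldson \cite{Do}, is the algebraic
condition that governs the existence of K\"ahler-Einstein metrics on Fano varieties.
It involves all degenerations of the variety, but in the presence of a large group it can
often be decided by convex geometry. Let $G$ be a connected reductive group over an
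algebraically closed field $\kk$ of characteristic 0, and $B$ a Borel subgroup. Recall that
a normal $G$-variety has \emph{complexity} $c$ if its general $B$-orbits have codimension
$c$. Barycenter criteria for K-stability were found by Delcroix \cite{De} in complexity 0,
by Ilten-S\"u\ss\ \cite{IS} for torus actions of complexity 1, and by Y.~Li and Z.~Li
\cite{LL} for all reductive actions of complexity 1. The purpose of this paper is to
simplify the proof of the last result.

Let $X$ be a normal projective $G$-variety with $K_X^{-1}$ an ample $\mathbb Q$-line bundle
and $\kk(X)^B=\kk(C)$, where $C\cong\mathbb P^1$. Let $\Gamma$ be its weight lattice, $P$
its associated parabolic subgroup, $\Pi_{P_u}$ the set of unipotent roots of $P$, and
$\kappa_P$ their sum. A $B$-stable prime divisor $D$ determines a vector
$(\ell_D,h_D)\in\Gamma^*\times\mathbb Z_{\geq0}$ and, if $h_D>0$, a point $x_D\in C$.
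Likewise the $G$-invariant valuations form cones
$\sV_x\subset\Gamma^*_{\mathbb Q}\times\mathbb Q_{\geq0}$, $x\in C$ (see Section 2.2).
We write $\sA_x\subset\sV_x$ for the set of valuations which define product test
configurations (see Section 4.3). Let $\Delta$ be the moment polytope of $K_X^{-1}$. For
$\lambda\in\kappa_P+\Gamma_{\mathbb R}$ put
$$\Psi_x(\lambda)=\min_{h_D>0,\ x_D=x}\frac{1+\ell_D(\lambda-\kappa_P)}{h_D},\qquad
\pi(\lambda)=\prod_{\alpha\in\Pi_{P_u}}
\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},$$
where $\rho$ is half the sum of the positive roots, and define
\begin{equation}\label{polytope}
\Delta_x=\Big\{(\lambda,\tau)\in\Delta\times\mathbb R\ \Big|\
-\Psi_x(\lambda)\leq\tau\leq1+\sum_{y\neq x}(\Psi_y(\lambda)-1)\Big\}.
\end{equation}
This is the polytope $\Delta^O_x(K_X^{-1})$ of \cite[Section 5.2]{LL}, with the coefficients
of the anti-canonical divisor written out. Let $\mathbf b_x$ be its barycenter for the
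measure $\pi(\lambda)\,d\lambda\,d\tau$. We write $\kappa_P$ also for $(\kappa_P,0)$.

\begin{theo}[{\cite[Theorem 1.1]{LL}}]\label{main}
The variety $X$ is $G$-equivariantly K-semistable if and only if
\begin{equation}\label{ss}
\kappa_P-\mathbf b_x\in(\sV_x)^\vee\quad\text{for all }x\in C.
\end{equation}
Furthermore, the following two conditions are equivalent:
\begin{itemize}
\item[(1)] \eqref{ss} holds, and $(\kappa_P-\mathbf b_x)^\perp\cap\sV_x=\sA_x$ for all
$x\in C$;
\item[(2)] $X$ is $G$-equivariantly K-polystable.
\end{itemize}
If $X$ is not $G\times\kk^\times$-spherical, they are also equivalent to
\begin{itemize}
\item[(3)] $X$ is $\mathbf G$-uniformly K-stable.
\end{itemize}
Here $\mathbf G\subset{\rm Aut}(X)$ is generated by $G$ and the torus $\mathbf T$ of central
automorphisms that corresponds to the linear part of the valuation cone.
\end{theo}

\begin{rem}
In \cite{LL} the singularities of $X$ are assumed to be klt. Our proof does not use this.
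\end{rem}

The proof in \cite{LL} first reduces to special test configurations, by results
\cite{LX,Li22} that depend on the minimal model program. It classifies the test
configurations with integral central fibre by coloured fans, and computes their Futaki
invariants from two-term expansions of weighted lattice point sums. The outcome is
simplified with a formula for the anti-canonical divisor. That formula is proved separately
for one-parameter and quasihomogeneous varieties, starting from the formulas of Brion
\cite{Br} and Petersen-S\"u\ss\ \cite{PS}.

We replace these steps by two direct computations. The first (Theorem \ref{antican})
exhibits an anti-canonical section as a wedge product of vector fields. Its order along a
divisor is read off from a triangular matrix, in the same way on $X$ and on any test
configuration. The second is the following identity. For $v\in\sV_x$ put
$$\beta(v)=\langle\kappa_P-\mathbf b_x,v\rangle.$$

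\begin{theo}\label{identity}
Let $(\cX,\cL)$ be a $G$-equivariant normal test configuration of $(X,K_X^{-1})$, and let
$v_i$ be the $G$-invariant valuations given by the components of $\cX_0$. Then
\begin{equation}\label{identity-eq}
\MNA(\cX,\cL)=\sum_ic_i\big(\beta(v_i)+\delta_i\big),
\end{equation}
where the numbers $c_i,\delta_i$, defined in \eqref{c-delta}, satisfy $c_i>0$,
$\sum c_i=1$ and $\delta_i\geq0$. All $\delta_i$ vanish if and only if $\cX_0$ is
irreducible.
\end{theo}

As this holds for every equivariant test configuration, no reduction to special ones is
required. The only asymptotic computation left is the limit of a Riemann sum.

Several of the ideas have earlier sources. The function $\beta$ plays the role of the
invariant of Fujita \cite{Fu} and C.~Li \cite{Li17}. Valuative invariants were computed on
spherical varieties by Golota \cite{Go}, Yin \cite{Yin} and Zheng \cite{Zh}, and on
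${\rm SL}_2$-threefolds by Rogers \cite{Ro}. The identity \eqref{identity-eq} is a
rearrangement of the Chen-Tian formula of \cite{BHJ}. Avoiding the minimal model program by
comparing a test configuration with the filtration of a valuation is an idea of
Boucksom-Jonsson \cite{BJ}; a version with twists, for the Ding functional, is in
\cite[Section 4.1]{Li22}. In Section 3, the wedge product follows Brion's treatment of
spherical varieties \cite{Br}, and the functions $f_\alpha$ come from Knop's proof of the
local structure theorem \cite{Kn94}. The use of highest weight vectors to prove finite
generation is as in Popov \cite{Po}. The results on K-stability and on $G$-varieties that we
rely on are listed in Section 2. No result of \cite{LL} is used.

Section 3 treats the anti-canonical divisor. In Section 4 we describe the filtrations of
valuations and of test configurations. Theorems \ref{identity} and \ref{main} are proved in
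Section 5, and Section 6 contains an example. The Appendix proves a lemma on the dependence
of $\sV_x$ on $x$, which is needed only for (3).

\subsection*{Notations and conventions}
\begin{itemize}
\item $n=\dim X$, $K=\kk(X)$, $L=K_X^{-1}$, and $L^{\cdot n}$ is the degree of $L$;
\item $R=\bigoplus_kR_k$ with $R_k={\rm H}^0(X,L^k)$, where $k\geq0$ always runs over the
multiples of a sufficiently divisible integer;
\item $U$ is the unipotent radical of $B$, and $V_\lambda$ is the simple $G$-module of
highest weight $\lambda$;
\item $\langle G\sigma\rangle$ is the $G$-module generated by $\sigma$; semiinvariants are
non-zero;
\item ``almost all'' means all but finitely many.
\end{itemize}

\section{Preliminaries}

\subsection{Test configurations and K-stability}
We record a decreasing filtration $\mathscr F$ of $R$ by the function
$w(\sigma)=\max\{a\mid\sigma\in\mathscr F^aR_k\}$ on $R_k\setminus\{0\}$. Its total weight
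$W_k(w)$ is the maximum of $\sum_jw(\sigma_j)$ over all bases $\{\sigma_j\}$ of $R_k$. The
maximum is attained by the bases adapted to $\mathscr F$. Put
$$E(w)=\lim_{k\to\infty}\frac{W_k(w)}{k\dim R_k},\qquad
\Lambda(w)=\lim_{k\to\infty}\frac1k\max_{R_k\setminus\{0\}}w,\qquad J(w)=\Lambda(w)-E(w).$$
Both $E$ and $\Lambda$ are monotone in $w$, are unaffected by rounding $w$, and increase by
$\gamma$ when $k\gamma$ is added to $w$ on each $R_k$.

A \emph{test configuration} $(\cX,\cL)$ is a $\kk^\times$-equivariant flat projective family
${\rm pr}:\cX\to\mathbb A^1={\rm Spec}\,\kk[t]$ with a relatively ample linearized
$\mathbb Q$-line bundle, identified with $(X,L)\times\kk^\times$ away from the central fibre
$\cX_0$. As in \cite{LL}, $\cX$ is taken to be normal, and is compactified over
$\mathbb P^1$ by a trivial fibre at $\infty$. It is \emph{$G$-equivariant} if the action of
$G$ on the first factor extends. A rational section $\sigma$ of $L^k$ pulls back to a
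rational section $\bar\sigma$ of $\cL^k$. For $\sigma\in R_k\setminus\{0\}$ put
$$w_\cX(\sigma)=\max\{a\in\mathbb Z\mid t^{-a}\bar\sigma\text{ is regular over }\mathbb A^1\}.$$
With $K^{\log}=K_\cX+\cX_0^{\rm red}-{\rm pr}^*(K_{\mathbb P^1}+[0])$, the non-Archimedean
Mabuchi functional is
\begin{equation}\label{M-def}
\MNA(\cX,\cL)=\frac{K^{\log}\cdot\cL^{\cdot n}}{L^{\cdot n}}
+\frac{n\,\cL^{\cdot(n+1)}}{(n+1)L^{\cdot n}}.
\end{equation}
We use three basic facts from \cite[Sections 2, 3, 5 and 7]{BHJ}.
\begin{itemize}
\item[(T1)] Leaving normality aside, $(\cX,\cL)\mapsto w_\cX$ is a bijection onto the
multiplicative $\mathbb Z$-filtrations whose Rees algebra
$\bigoplus_{k,a}t^{-a}\mathscr F^aR_k$ is finitely generated. One has
$\cX_0={\rm Proj}({\rm gr}\,R)$, and $\cX$ is normal if $\cX_0$ is reduced.
\item[(T2)] $E(w_\cX)=\cL^{\cdot(n+1)}/((n+1)L^{\cdot n})$, and $J(w_\cX)$ is the
non-Archimedean J-functional.
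\item[(T3)] Up to a positive normalizing factor, the Futaki invariant is
$$\Fut(\cX,\cL)=\MNA(\cX,\cL)+(\cX_0-\cX_0^{\rm red})\cdot\cL^{\cdot n}/L^{\cdot n}.$$
So $\Fut\geq\MNA$, with equality exactly when $\cX_0$ is reduced.
\end{itemize}
Under (T1), equivariant test configurations correspond to invariant filtrations.
\emph{Product} test configurations correspond to the weight filtrations of
$\kk^\times$-actions on the graded algebra $R$.

Suppose a torus $\mathbf T$ acts on $X$ and preserves $w$, and let $\xi$ be a real
cocharacter of $\mathbf T$. The \emph{twist} $w^\xi$ is obtained by adding
$\langle\chi,\xi\rangle$ to $w$ on the weight space of each character $\chi$
\cite{Hi,Li22}.

\begin{defi}
$X$ is \emph{$G$-equivariantly K-semistable} if $\Fut\geq0$ on $G$-equivariant test
configurations, and \emph{$G$-equivariantly K-polystable} if, moreover, equality holds
exactly for the products. For a connected reductive group $\mathbf G\subset{\rm Aut}(X)$
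with connected centre $\mathbf T$, $X$ is \emph{$\mathbf G$-uniformly K-stable} if there is
an $\epsilon>0$ such that $\MNA(\cX,\cL)\geq\epsilon\inf_\xi J(w_\cX^\xi)$ for all
$\mathbf G$-equivariant test configurations.
\end{defi}

\subsection{$G$-varieties of complexity 1}
Let $\Gamma$ be the lattice of weights of $B$-semiinvariants in $K$, and $r$ its rank.
Choose semiinvariants $e_\mu$ of weight $\mu\in\Gamma$ with $e_{\mu+\mu'}=e_\mu e_{\mu'}$.
Every semiinvariant is then of the form $fe_\mu$ with $f\in\kk(C)$. A $\mathbb Q$-valued
valuation $v$ of $K/\kk$ satisfies
\begin{equation}\label{hyperspace}
v(fe_\mu)=\ell(\mu)+h\ord_xf
\end{equation}
for some $x\in C$ and $(\ell,h)\in\Gamma_{\mathbb Q}^*\times\mathbb Q_{\geq0}$. It is
\emph{central} if $h=0$, and then $x$ is arbitrary. For $v=\ord_D$ this defines
$\ell_D,h_D,x_D$. Let $\sV_x$ be the set of pairs $(\ell,h)$ that come from $G$-invariant
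valuations over $x$ which are divisorial or trivial. The central part of $\sV_x$ does not
depend on $x$, and the largest linear subspace in it is denoted by $\sA$.

The \emph{associated parabolic subgroup} $P$ is the common stabilizer of the $B$-stable
prime divisors. The \emph{moment polytope} $\Delta$ is the closure of
$\{\lambda/k\mid V_\lambda\subset R_k\}$. A \emph{tail vector} is a function
$\psi/(\sigma_1\cdots\sigma_p)$, where $\sigma_i\in R_{k_i}$ and
$\psi\in\langle G\sigma_1\rangle\cdots\langle G\sigma_p\rangle$ are $B$-semiinvariant.
An automorphism of $X$ is \emph{central} if it commutes with $G$ and acts trivially on
$K^B$. We need the following standard facts of Luna-Vust theory.
\begin{itemize}
\item[(V1)] There are finitely many central $B$-stable prime divisors, and a finite non-zero
number of non-central ones over each $x\in C$. For $x$ outside a finite set $\Sigma$ there
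is just one of the latter, $D_x$, and its vector is $(0,1)$ \cite[Sections 2--3]{Ti97}.
\item[(V2)] A $G$-invariant valuation is determined by \eqref{hyperspace}, and each $\sV_x$
is a finitely generated convex cone of full dimension \cite{Kn93},
\cite[Sections 19--20]{Ti11}.
\item[(V3)] A pair $(\ell,h)$ with $h\geq0$ lies in $\sV_x$ if and only if
\eqref{hyperspace} is non-negative on all tail vectors
(\cite[Section 20]{Ti11}, applied to the cone ${\rm Spec}\,R$).
\item[(V4)] A general $B$-orbit has dimension $\#\Pi_{P_u}+r$, so that
$n=\#\Pi_{P_u}+r+1$ \cite{Kn93}, \cite[Sections 4--5]{Ti11}.
\item[(V5)] A one-parameter group of central automorphisms acts on $fe_\mu$ with weight
$\xi(\mu)$ for some $\xi\in\sA$. There is a largest torus $\mathbf T$ of central
automorphisms, and this rule identifies its rational cocharacters with $\sA$
\cite[Section 8]{Kn93}, \cite[Section 21]{Ti11}.
\end{itemize}
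By (V1), $\Psi_x=1$ for $x\notin\Sigma$, and all these $x$ have the same polytope
$\Delta_x$.

The centre of $G$ acts by central automorphisms, so $\mathbf T$ is the connected centre of
$\mathbf G$. Also $\mathbf T$ acts by a character on each isotypic component of $R_k$,
because the ratio of two highest weight vectors in it lies in $K^B$. Hence $G$-invariant
filtrations are $\mathbf G$-invariant, and $G$ and $\mathbf G$ have the same equivariant
test configurations.

\section{The anti-canonical divisors}

In this section $Y$ is any normal projective $G$-variety with $\kk(Y)^B=\kk(C)$, and
$n,\Gamma,P$ refer to $Y$; (V4) holds in this generality. Later $Y$ will be either $X$ or a
test configuration.

Fix an ample $G$-linearized line bundle on $Y$ and consider the $B$-semiinvariant sections
of its powers. The divisor of such a section of weight $\lambda$ has as its stabilizer the
parabolic subgroup whose Levi roots are the roots orthogonal to $\lambda$. By the
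Lie-Kolchin theorem, every $B$-stable prime divisor is a component of such a divisor, and
every semiinvariant function is a ratio of two such sections. So $P$ is the intersection of
these parabolic subgroups. It follows that the Levi coroots of $P$ vanish on all these
$\lambda$ and on $\Gamma$. It also follows that a suitable product $\sigma$ of such sections
has a weight $\lambda$ with
\begin{equation}\label{regular}
\langle\lambda,\alpha^\vee\rangle\neq0\quad\text{for all }\alpha\in\Pi_{P_u}.
\end{equation}

Let $\mu_1,\dots,\mu_r$ be a basis of $\Gamma$. By the above we can choose $H_1,\dots,H_r$
in the centre of the standard Levi subalgebra of $P$ with $\mu_i(H_j)=\delta_{ij}$. Choose
root vectors with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. By (V4), the $X_\alpha$ with
$\alpha\in\Pi_{P_u}$ and the $H_j$ give $n-1$ vector fields $\zeta_1,\dots,\zeta_{n-1}$ on
$Y$. Given a coordinate $z$ on $C\cong\mathbb P^1$, take a rational vector field $\zeta$ on
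$Y$ with $\zeta z=z$, and set
$$s_z=\zeta_1\wedge\dots\wedge\zeta_{n-1}\wedge\zeta.$$

\begin{theo}\label{antican}
The rational section $s_z$ of $K_Y^{-1}$ is non-zero, independent of $\zeta$, and
$B$-semiinvariant of weight $\kappa_P$. If a $B$-stable prime divisor $D$ is $G$-stable or
non-central, then
\begin{equation}\label{order}
\ord_Ds_z=1-h_D+h_Da_{x_D},
\end{equation}
where $a_y=1$ if $z(y)\in\{0,\infty\}$ and $a_y=0$ otherwise.
\end{theo}

\begin{proof}
\emph{Step 1. A dual form.} Let $\sigma$ be any $B$-semiinvariant rational section of a
$G$-linearized line bundle whose weight $\lambda$ satisfies \eqref{regular}. For
$\alpha\in\Pi_{P_u}$ put $f_\alpha=(X_{-\alpha}\sigma)/\sigma\in\kk(Y)$. Positive root
vectors annihilate $\sigma$, so for $\alpha'\in\Pi_{P_u}$ we get
$$X_{\alpha'}f_\alpha=\frac{[X_{\alpha'},X_{-\alpha}]\sigma}{\sigma}=
\begin{cases}\langle\lambda,\alpha^\vee\rangle&\text{if }\alpha'=\alpha,\\
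0&\text{if }\alpha'\neq\alpha\text{ and }{\rm ht}(\alpha')\geq{\rm ht}(\alpha).\end{cases}$$
Moreover $X_{\alpha'}e_{\mu_i}=0$, $H_je_{\mu_i}=\delta_{ij}e_{\mu_i}$ and $\zeta_jz=0$.
Order the roots by height. The matrix that pairs the forms
$df_\alpha,\ de_{\mu_i}/e_{\mu_i},\ dz/z$ with the fields $X_{\alpha'},H_j,\zeta$ is then
triangular, with non-zero constants on the diagonal. Hence
\begin{equation}\label{pairing}
\langle\omega_z,s_z\rangle\in\kk^\times,\qquad\text{where }
\omega_z=\bigwedge_\alpha df_\alpha\wedge\bigwedge_i\frac{de_{\mu_i}}{e_{\mu_i}}
\wedge\frac{dz}z,
\end{equation}
and this constant does not depend on $\zeta$. So $s_z$ is non-zero and independent of
$\zeta$. The span of the $X_\alpha$ and the $H_j$ is a $B$-submodule of ${\rm Lie}(G)$ with
determinant $\kappa_P$, and $B$ permutes the possible choices of $\zeta$. Thus $s_z$ has
weight $\kappa_P$. For a second coordinate $u$ on $C$ we have
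\begin{equation}\label{change}
s_z=\frac{d\log u}{d\log z}\,s_u.
\end{equation}

\emph{Step 2. The order along $D$.} Choose $u$ vanishing at $x_D$ if $h_D>0$, and $u=z$
otherwise. The factor in \eqref{change} has order $h_D(a_{x_D}-1)$ along $D$, so we must
show that $\ord_Ds_u=1$.

Let $y_1,\dots,y_n$ be local coordinates at a general point of $D=\{y_1=0\}$, and let
$\mathscr O=\mathscr O_{Y,D}$. The vector fields tangent to $D$ form a free
$\mathscr O$-module $\mathscr T$ with basis
$y_1\partial_{y_1},\partial_{y_2},\dots,\partial_{y_n}$. It contains
$\zeta_1,\dots,\zeta_{n-1}$. Its dual $\mathscr T^*$ contains $df$ for $f\in\mathscr O$, and
$df/f$ for all $f\neq0$. The form $du/u$ does not lie in $y_1\mathscr T^*$: if $h_D>0$ its
residue is $h_D$, and if $h_D=0$ then $u|_D$ is not constant. So we may choose the field
$\zeta$ with $\zeta u=u$ in $\mathscr T$, and $s_u\in\bigwedge^n\mathscr T$.

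Next we arrange that all $f_\alpha$ lie in $\mathscr O$. Write $\sigma=y_1^m\sigma_0$ with
$\sigma_0$ a local generator. Then
$$f_\alpha=m\frac{X_{-\alpha}y_1}{y_1}+\frac{X_{-\alpha}\sigma_0}{\sigma_0},$$
which lies in $\mathscr O$ if $D$ is $G$-stable or if $m=0$. When $h_D>0$ we achieve $m=0$
on replacing $\sigma$ by $u^{-m}\sigma^{h_D}$, whose weight still satisfies
\eqref{regular}. Thus $\omega_u\in\bigwedge^n\mathscr T^*$. By \eqref{pairing}, $s_u$
generates
$\bigwedge^n\mathscr T=y_1\mathscr O\,\partial_{y_1}\wedge\dots\wedge\partial_{y_n}$.
\end{proof}

\begin{rem}
The coefficients \eqref{order} are those found in \cite{LL}. There the coefficients of the
central colours are determined as well. Their values are not needed for Theorem \ref{main},
since they enter \eqref{polytope} only through the moment polytope.
\end{rem}

\section{Equivariant test configurations}

\subsection{The filtration induced by a valuation}
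Fix $x\in C$ and a coordinate $z$ with $z(x)=0$, and identify points of $C$ with their
coordinates. Write $s=s_z$ for the section of Theorem \ref{antican} on $X$, and
$m_D=\ord_Ds$. Note that $\mathbf T$ fixes $z$ and the $\zeta_j$, hence also $s$. For
$v=(\ell,h)\in\sV_x$ define a multiplicative filtration by
$$w_v(\sigma)=v(\sigma/s^k),\qquad\sigma\in R_k\setminus\{0\}.$$
By \eqref{change} it depends only on $v$. It is $G$-invariant. Indeed, for $g\in G$ the
difference $w_v(g\sigma)-w_v(\sigma)=v(gs^k/s^k)$ does not depend on $\sigma$. It must be
zero, since $w_v$ takes finitely many values on $R_k\setminus\{0\}$.

\begin{prop}\label{count}
The point $\mathbf b_x$ is interior to $\Delta_x$ in
$(\kappa_P+\Gamma_{\mathbb R})\times\mathbb R$. For $v\in\sV_x$ and
$\xi\in\sA_{\mathbb R}$,
\begin{equation}\label{EJ}
E(w_v)=-\beta(v),\qquad
J(w_v^\xi)=\max_{p\in\Delta_x}\langle p-\mathbf b_x,v+\xi\rangle.
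\end{equation}
If $v$ is integral, that is $\mathbb Z$-valued, then $w_v$ is the filtration of a
$G$-equivariant test configuration $(\cX_v,\cL_v)$ with integral central fibre.
\end{prop}

\begin{proof}
\emph{Step 1. Decomposition of $R_k$.} Put $A_y=\Psi_y-1+a_y$. The two bounds for $\tau$ in
\eqref{polytope} are then $-A_x$ and $\sum_{y\neq x}A_y$. A $B$-semiinvariant rational
section of $L^k$ of weight $\lambda$ has the form $fe_{\lambda-k\kappa_P}s^k$ with
$f\in\kk(z)$. By \eqref{order}, it is regular if and only if
\begin{align}
km_D+\ell_D(\lambda-k\kappa_P)&\geq0\quad\text{for all central }D,\label{reg1}\\
\ord_yf+kA_y(\lambda/k)&\geq0\quad\text{for all }y\in C.\label{reg2}
\end{align}
Let $N_k$ be the set of $(\lambda,j)\in(k\kappa_P+\Gamma)\times\mathbb Z$ that satisfy
\eqref{reg1} and
$$-kA_x(\lambda/k)\leq j\leq\sum_{y\neq x}\lfloor kA_y(\lambda/k)\rfloor.$$
Then $R_k^U$ has the basis
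\begin{equation}\label{basis}
\sigma_{\lambda,j}=z^j\prod_{y\in\Sigma\setminus\{0,\infty\}}
(z-y)^{-\lfloor kA_y(\lambda/k)\rfloor}\cdot e_{\lambda-k\kappa_P}s^k,
\qquad(\lambda,j)\in N_k.
\end{equation}
So $R_k$ is the direct sum of the modules
$M_{\lambda,j}=\langle G\sigma_{\lambda,j}\rangle\cong V_\lambda$. On a linear combination
of the $\sigma_{\lambda,j}$ with fixed $\lambda$, the value of $w_v$ is
$\ell(\lambda-k\kappa_P)+hj$ for the least $j$ that occurs. Since $h\geq0$ and a $G$-module
is generated by its highest weight vectors, we obtain
\begin{equation}\label{split}
\{\sigma\in R_k\mid w_v(\sigma)\geq a\}
=\bigoplus_{\ell(\lambda-k\kappa_P)+hj\geq a}M_{\lambda,j}.
\end{equation}
By (V5), the same holds for $w_v^\xi$ with $\ell+\xi$ in place of $\ell$.

\emph{Step 2. Riemann sums.} Let $\Delta'$ be the rational polyhedron defined by
\eqref{reg1} with $k=1$ and by $-A_x\leq\tau\leq\sum_{y\neq x}A_y$. It contains every
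$\frac1kN_k$, and each of its rational points lies in $\frac1kN_k$ for divisible $k$. Hence
$\Delta'$ projects onto $\Delta$, so $\Delta'=\Delta_x$. Moreover $N_k$ contains all lattice
points of $k\Delta_x$, with at most $\#\Sigma$ exceptions for each $\lambda$. By Weyl's
formula $\dim M_{\lambda,j}=\pi(\lambda+\rho)$, and $\pi$ is homogeneous of degree $n-r-1$
by (V4). So for every continuous function $\phi$,
$$\lim_{k\to\infty}k^{-n}\sum_{(\lambda,j)\in N_k}
\phi\Big(\frac\lambda k,\frac jk\Big)\dim M_{\lambda,j}
=\int_{\Delta_x}\phi\,\pi\,d\lambda\,d\tau,$$
where $d\lambda$ is normalized by $\Gamma$. For $\phi=1$ the limit is $L^{\cdot n}/n!>0$.
Thus $\Delta_x$ has full dimension and, as $\pi\geq0$ on it, $\mathbf b_x$ is interior.
Taking $\phi(p)=\langle p-\kappa_P,v+\xi\rangle$ and using \eqref{split}, we find
$E(w_v^\xi)=\phi(\mathbf b_x)$ and $\Lambda(w_v^\xi)=\max_{\Delta_x}\phi$. This gives
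\eqref{EJ}.

\emph{Step 3. Finite generation.} Let $v$ be integral and let $\mathscr R$ be the Rees
algebra of $w_v$. By \eqref{basis} and \eqref{split}, $\mathscr R^U$ is spanned by those
monomials
$$t^{-a}z^j\prod_{y\in\Sigma\setminus\{0,\infty\}}(z-y)^{n_y}\cdot e_\mu s^k$$
which lie in $\mathscr R$. The conditions for this are $k\geq0$, $a\leq\ell(\mu)+hj$,
\eqref{reg1} and \eqref{reg2}. They amount to finitely many rational homogeneous linear
inequalities in the exponents. By Gordan's lemma $\mathscr R^U$ is finitely generated. The
finite-dimensional $G$-modules spanned by its generators generate a $G$-stable subalgebra
containing $\mathscr R^U$, which must be $\mathscr R$. Finally ${\rm gr}\,R$ is a domain,
because $w_v(\sigma\sigma')=w_v(\sigma)+w_v(\sigma')$. Now (T1) applies.
\end{proof}

\subsection{The filtration induced by a test configuration}
Let $(\cX,\cL)$ be a $G$-equivariant test configuration with $\cX_0=\sum_ib_iF_i$. Each
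component $F_i$ is $G$-stable, as $G$ is connected. The valuation
$v_i=b_i^{-1}\ord_{F_i}|_K$ is therefore $G$-invariant. It is divisorial or trivial
\cite[Section 4]{BHJ}, so it lies in some $\sV_x$. Away from $\cX_0$, both $\cL$ and
$-K^{\log}$ are identified with the pull-back of $L$. This identification defines numbers
$\gamma_i\in\mathbb Q$ with
\begin{equation}\label{gamma}
\cL+K^{\log}=\sum_ib_i\gamma_iF_i.
\end{equation}
Let $w_i$ be the filtration equal to $w_{v_i}+k\gamma_i$ on $R_k$.

\begin{prop}\label{structure}
For $\sigma\in R_k\setminus\{0\}$ we have $\ord_{F_i}\bar\sigma=b_iw_i(\sigma)$.
Consequently $w_\cX=\lfloor\min_iw_i\rfloor$.
\end{prop}

\begin{proof}
Let $v_i\in\sV_x$, and take $z$ and $s$ as in Section 4.1. The $G\times\kk^\times$-variety
$\cX$ contains $X\times\kk^\times$ as an open subset. So its field of
$B\times\kk^\times$-invariants is $\kk(z)$, its weight lattice is $\Gamma\oplus\mathbb Z$,
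and its associated parabolic subgroup is $P\times\kk^\times$. Its section in Theorem
\ref{antican} is thus $\pm s\wedge t\partial_t$. Since $a_x=1$, this section has order $1$
along $F_i$, and so generates $-(K_\cX+\cX_0^{\rm red})$ at the generic point of $F_i$. Also
$dt/t$ generates $K_{\mathbb P^1}+[0]$ at $0$. Hence the pull-back of $s$, viewed as the
section $(s\wedge t\partial_t)\otimes dt/t$ of $-K^{\log}$, has order $0$ along $F_i$.

By \eqref{gamma}, $\bar s^k$ then has order $kb_i\gamma_i$ as a section of $\cL^k$. Writing
$\bar\sigma=(\sigma/s^k)\bar s^k$ gives the first claim. The second follows because $\cX$ is
normal and $\ord_{F_i}t=b_i$.
\end{proof}

In particular, if $\cX_0$ is integral, then $v=v_1$ is integral and $(\cX,\cL)$ is
$(\cX_v,\cL_v)$ up to adding a multiple of $\cX_0$ to $\cL$. Conversely, the valuation $v_1$
of $(\cX_v,\cL_v)$ is $v$, since the two agree on ratios of sections.

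\subsection{Product test configurations}
Let $v$ be integral and $d$ a positive integer. Since $w_{dv}=dw_v$, the configuration
$\cX_v$ is a product if and only if $\cX_{dv}$ is. Following \cite{LL}, we let $\sA_x$ be
the set of $v\in\sV_x$ whose integral positive multiples give product test configurations.

\begin{lem}\label{product}
If $X$ is not $G\times\kk^\times$-spherical, then $\sA_x=\sA$ for all $x\in C$.
\end{lem}

\begin{proof}
If $v$ is a cocharacter of $\mathbf T$, then $w_v$ is its weight filtration by
\eqref{split}. So $\sA\subset\sA_x$.

Conversely, let $w_v$ be the weight filtration of a $\kk^\times$-action $\eta$ on $R$. The
automorphisms of the graded algebra $R$ that preserve $w_v$ form the semidirect product of
the centralizer of $\eta$ and a unipotent normal subgroup. The reductive group $G$ maps into
this product. By the conjugacy of Levi subgroups \cite{Mo}, we may conjugate $\eta$, without
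changing $w_v$, so that it commutes with $G$. If $\eta$ acted non-trivially on $\kk(C)$,
then $B\times\kk^\times$ would have only constant invariants in $K$, and hence an open
orbit. So $\eta$ is central. Every $B$-semiinvariant $\sigma\in R_k$ is then an
$\eta$-eigenvector, of weight $w_v(\sigma)$. Taking ratios, $v(fe_\mu)$ is the $\eta$-weight
of $fe_\mu$. Thus $v\in\sA$ by (V5).
\end{proof}

\section{The Futaki invariant and K-stability}

\subsection{The non-Archimedean Mabuchi functional}
In the notation of Section 4.2, set
\begin{equation}\label{c-delta}
c_i=\frac{b_i\,F_i\cdot\cL^{\cdot n}}{L^{\cdot n}},\qquad\delta_i=E(w_i)-E(w_\cX).
\end{equation}

\begin{proof}[Proof of Theorem \ref{identity}]
We have $c_i>0$ by ampleness, and $\sum c_i=1$ since
$\cX_0\cdot\cL^{\cdot n}=L^{\cdot n}$. By Proposition \ref{structure}, $\delta_i\geq0$, with
equality if $\cX_0$ is irreducible. From \eqref{M-def}, (T2) and \eqref{gamma},
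$$\MNA(\cX,\cL)=\frac{(\cL+K^{\log})\cdot\cL^{\cdot n}}{L^{\cdot n}}-E(w_\cX)
=\sum_ic_i\big(\gamma_i-E(w_\cX)\big).$$
By \eqref{EJ}, $\gamma_i=\beta(v_i)+E(w_i)$. This proves \eqref{identity-eq}.

It remains to show that $\delta_1>0$ when there is a second component $F_2$. We work over
$\mathbb A^1$. By ampleness, some line bundle $\cL^m$ has a $\kk^\times$-eigensection
$\varphi$ that vanishes on $F_1$ but not on $F_2$. For $p\gg0$ choose eigensections
$\varphi_1,\dots,\varphi_N$ of $\cL^{pm}$ that restrict to a basis of
${\rm H}^0(F_2,\cL^{pm})$. Here $N\geq cp^n$ with $c>0$ fixed. Put $k=2pm$ and write
$\varphi^p\varphi_j=t^{-d_j}\bar\sigma_j$ with $\sigma_j\in R_k$. These sections are linearly
independent on $F_2$, hence modulo $t$. So $w_\cX(\sigma_j)=d_j$, and the $\sigma_j$ extend
to a basis of $R_k$ adapted to $w_\cX$. By Proposition \ref{structure},
$w_1(\sigma_j)\geq d_j+p/b_1$, while $w_1\geq w_\cX$ on the rest of the basis. Therefore
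$W_k(w_1)-W_k(w_\cX)\geq cp^{n+1}/b_1$, and $\delta_1>0$.
\end{proof}

Together with (T3), the theorem shows that a $G$-equivariant test configuration with
integral central fibre and valuation $v$ has
\begin{equation}\label{Fut}
\Fut(\cX,\cL)=\MNA(\cX,\cL)=\beta(v).
\end{equation}

\subsection{The non-Archimedean J-functional}
We regard all the cones $\sV_x$ as subsets of one Euclidean space
$\Gamma^*_{\mathbb R}\times\mathbb R$, and write $\|v\|$ for the distance from $v$ to
$\sA_{\mathbb R}$. There are only finitely many polytopes $\Delta_x-\mathbf b_x$, and each
has the origin in its interior. So by \eqref{EJ} there are constants $r_1>0$ and $r_2>0$,
independent of $x$, with
\begin{equation}\label{J-v}
r_1\|v\|\leq\inf_\xi J(w_v^\xi)\leq r_2\|v\|,\qquad v\in\sV_x.
\end{equation}

Now let $(\cX,\cL)$ be any $G$-equivariant test configuration. Twisting adds the same number
to $w_\cX$ and to $w_i$ on each $\mathbf T$-weight space, and $w_\cX\leq w_i$. Hence
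$\Lambda(w_\cX^\xi)\leq\Lambda(w_i^\xi)$ and $E(w_\cX^\xi)=E(w_i^\xi)-\delta_i$. Since
$J(w_i^\xi)=J(w_{v_i}^\xi)$, we conclude that
\begin{equation}\label{J-X}
\inf_\xi J(w_\cX^\xi)\leq r_2\|v_i\|+\delta_i\quad\text{for every }i.
\end{equation}

\begin{lem}\label{gap}
Suppose that, on every $\sV_x$, the function $\beta$ is non-negative and vanishes exactly on
$\sA$. Then there is an $\epsilon>0$ such that $\beta(v)\geq\epsilon\|v\|$ for all $x\in C$
and $v\in\sV_x$.
\end{lem}

\begin{proof}
For fixed $x$, the inequality holds with some $\epsilon_x>0$ on a finite set of generators
of $\sV_x$. It then holds on the closure $\overline{\sV}_x$, because $\beta$ is linear and
$\|\cdot\|$ is sublinear. It suffices to find one constant that works for almost all points.

Fix $x\notin\Sigma$. For all $y\notin\Sigma$, $\beta$ is given on $\sV_y$ by the same linear
form as on $\sV_x$. The compact set
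$$Z=\{v=(\ell,h)\mid h\geq0,\ v\perp\sA,\ \|v\|=1,\ \beta(v)\leq\epsilon_x/2\}$$
does not meet $\overline{\sV}_x$. The real cone defined by the inequalities in (V3) has full
dimension, so its rational points are dense and it equals $\overline{\sV}_x$. By
compactness, there are finitely many tail vectors such that each point of $Z$ violates the
inequality of one of them. By Lemma \ref{tail} in the Appendix, these finitely many
inequalities hold on $\sV_y$ for almost all $y$. For such $y$ we have
$Z\cap\overline{\sV}_y=\emptyset$. Since $\overline{\sV}_y$ and $\beta$ are invariant under
translation by $\sA_{\mathbb R}$, it follows that $\beta(v)\geq\frac12\epsilon_x\|v\|$ on
$\sV_y$.
\end{proof}

\subsection{K-stability criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{ss} says that $\beta\geq0$ on every $\sV_x$. It implies
$\Fut\geq\MNA\geq0$ by (T3) and \eqref{identity-eq}. The converse follows from \eqref{Fut},
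applied to $(\cX_v,\cL_v)$ for all integral $v$.

(1)$\Leftrightarrow$(2). We may assume \eqref{ss}. If $\Fut(\cX,\cL)=0$, then $\cX_0$ is
reduced by (T3) and irreducible by Theorem \ref{identity}. A product also has integral
central fibre. So (2) is a condition on the configurations $(\cX_v,\cL_v)$ only. By
\eqref{Fut} it says that an integral $v\in\sV_x$ has $\beta(v)=0$ exactly when $v\in\sA_x$.
This is (1).

From now on $X$ is not $G\times\kk^\times$-spherical, so $\sA_x=\sA$ by Lemma \ref{product}.

(3)$\Rightarrow$(1). By \eqref{Fut} and \eqref{J-v}, $\beta(v)\geq\epsilon r_1\|v\|$ on every
$\sV_x$. So $\beta$ is non-negative, and positive outside $\sA$. Being linear and
non-negative on the linear space $\sA$, it vanishes there.

(1)$\Rightarrow$(3). Take $\epsilon$ from Lemma \ref{gap}. By \eqref{identity-eq} and
\eqref{J-X}, every equivariant test configuration satisfies
\[
\MNA(\cX,\cL)\geq\sum_ic_i\big(\epsilon\|v_i\|+\delta_i\big)
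\geq\min\{\epsilon/r_2,1\}\inf_\xi J(w_\cX^\xi).\qedhere
\]
\end{proof}

\section{An example}

The following example illustrates the normalizations and the proviso in (3). Let
$G={\rm SL}_2$ act by left multiplication on $X=\mathbb P^3$, the projective space of
$2\times2$ matrices $g=(g_{ij})$. Identify weights with numbers, so that $\Gamma=2\mathbb Z$,
$\kappa_P=2$, $\Delta=[0,4]$ and $\pi(\lambda)=\lambda$. Take $z=g_{21}/g_{22}$ and
$e_2=g_{22}^2/\det g$. Then $\Psi_\infty(\lambda)=\lambda-1$, and for $x\neq\infty$ we have
$\Psi_x=1$ and
$$\Delta_x=\{0\leq\lambda\leq4,\ -1\leq\tau\leq\lambda-1\},\qquad\mathbf b_x=(3,\tfrac12).$$
The cone $\sV_x$ is generated by $(-\frac12,0)$ and $(-\frac12,1)$. These are the orders of
vanishing along the quadric $\det g=0$ and along a $G$-stable line in it. The values of
$\beta$ on them are $\frac12$ and $0$. The second valuation defines a product test
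configuration, given by right multiplication with a one-parameter subgroup. It is not
central, so $X$ is $G\times\kk^\times$-spherical. By \eqref{J-v}, condition (3) fails,
although $\mathbb P^3$ is K-polystable.

\section{Appendix: a lemma on tail vectors}

Let $y\notin\Sigma$. By (V1), the inequality that a tail vector $f$ of weight $\mu$ imposes
on $\sV_y$ in (V3) reads $\ell(\mu)+h\ord_{D_y}f\geq0$.

\begin{lem}\label{tail}
Let $x\notin\Sigma$ and let $f$ be a tail vector of weight $\mu$. For almost all $y\in C$,
every $(\ell,h)\in\sV_y$ satisfies $\ell(\mu)+h\ord_{D_x}f\geq0$.
\end{lem}

\begin{proof}
It suffices to find, for almost all $y$, a tail vector $f_y$ of weight $\mu$ with
$\ord_{D_y}f_y\leq\ord_{D_x}f$. Take a coordinate $z$ with $z(x)=0$. Write
$f=\psi/(\sigma_1\cdots\sigma_p)$, and put $n_i=\ord_{D_x}\sigma_i$ and $m=\ord_{D_x}\psi$.
The zero divisor of $z$ on $X$ is $D_x$. Hence for $y\in\kk$ the section
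$$\sigma_i(y)=(1-y/z)^{n_i}\sigma_i$$
is regular. It is semiinvariant of the same weight as $\sigma_i$, and has order at least
$n_i$ along $D_y$ if $y\notin\Sigma$.

Lift $\psi$ to a highest weight vector of $\bigotimes_i\langle G\sigma_i\rangle$. Apply the
$G$-isomorphisms $\langle G\sigma_i\rangle\to\langle G\sigma_i(y)\rangle$ that send
$\sigma_i$ to $\sigma_i(y)$, and multiply in $R$. The result is an element $\psi(y)$ of
$\prod_i\langle G\sigma_i(y)\rangle$ which is polynomial in $y$, say
$\psi(y)=\sum_jy^j\psi_j$. Here $\psi_0=\psi$, and each $\psi_j$ is zero or a regular
semiinvariant section of the same weight as $\psi$. Thus
$$z^m\psi(y)/\psi=\sum_jy^j\phi_j(z),$$
where the $\phi_j\in\kk(z)$ are regular at $0$ and $\phi_0=z^m$. The $m$-th derivative of
this sum in $z$, evaluated at $z=y$, is the rational function $\sum_jy^j\phi_j^{(m)}(y)$. It
equals $m!$ at $y=0$, so it is non-zero for almost all $y$. Also $\psi/z^m$ has order $0$
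along almost all $D_y$. Therefore $\psi(y)\neq0$ and $\ord_{D_y}\psi(y)\leq m$ for almost all
$y$, and we can take $f_y=\psi(y)/(\sigma_1(y)\cdots\sigma_p(y))$.
\end{proof}

\end{document}
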